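\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Brill-Noether loci with fixed determinant]{A short proof of non-emptiness for Brill-Noether loci in $M(2,L)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Brill-Noether locus, fixed determinant, virtual class, intersection numbers}
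\subjclass[2020]{Primary: 14H60; Secondary: 14H51}

\begin{abstract}
Consider the stable bundles of rank $2$ on a curve of genus $g$ which have a given determinant of odd degree and at least $k$ independent sections. Lange, Newstead and Strehl proved that the virtual class of this locus is non-zero once $g$ is larger than about half of the expected codimension. We give a short proof of their theorem, under slightly weaker hypotheses. A change of variable reduces the relevant Porteous determinant to a Vandermonde determinant, after which one explicit intersection number is seen to be non-zero modulo a prime. A brief additional argument replaces one half by one third, which is asymptotically optimal.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix a complex curve $C$, smooth and projective of genus $g\ge2$, and a line bundle $L$ of degree $d$ on $C$. The stable bundles of rank $2$ with determinant $L$ form a moduli space $M(2,L)$ of dimension $3g-3$, which contains for each $k\ge1$ the Brill-Noether locus
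$$
B(2,L,k):=\{E\in M(2,L)\;|\;h^0(E)\ge k\}.
$$
We take $d=2g-1-2r$ with $r\ge1$ an integer, and put
$$
m:=2r-1,\qquad l:=k+m.
$$
Then $B(2,L,k)$ has expected codimension $kl$ in the smooth projective variety $M(2,L)$. The Porteous formula attaches to it a virtual fundamental class $b(r,k)\in H^{2kl}(M(2,L),\ZZ)$, which vanishes if the locus is empty.

Using degenerations, Teixidor \cite{te} proved that $B(2,L,k)\ne\emptyset$ if $g\ge\frac{kl}2$ ($k$ even) or $g\ge\frac{(k+1)l}2+1$ ($k$ odd). For $k\le3$ see \cite{gn}, and for a survey see \cite{n2}. Lange, Newstead and Park \cite{lnp}, working with canonical determinant, had the idea of taking $g$ prime and reducing intersection numbers modulo $g$. By this method Lange, Newstead and Strehl \cite[Theorems 5.2 and 5.3]{lns} showed that $b(r,k)\ne0$ for all $g\ge p$, whenever $p$ is a prime with
\begin{equation}\label{eqlns}
p>\max\left\{\frac{(k-1)(l-1)}2,\ \frac{kl}3+1,\ k+l\right\}.
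\end{equation}

Our purpose is to give a short proof of their result. We obtain it in the following form, whose hypothesis is implied by \eqref{eqlns}.

\medskip\noindent
{\bf Theorem \ref{thmmain}.}
{\it Let $p$ be a prime with $p>\frac{(k-1)(l-1)}2$ and $p\ge k+l$. If $g\ge p$, then $b(r,k)\ne0$ and, for every $L$ of degree $2g-1-2r$,
$$
B(2,L,k)\ne\emptyset\quad\mbox{and}\quad B(2,K^2\otimes L^*,k+2r-1)\ne\emptyset.
$$}

\noindent
The second locus is the Serre dual of the first. (In \cite[Theorem 5.3]{lns} its determinant is misprinted as $K\otimes L^*$.)

As in \cite{lnp,lns}, we write $b(r,k)$ as a polynomial $P_k$ in the standard classes $\alpha,\beta,\gamma$ and compute modulo $p$; this is prepared in Sections \ref{prelim} and \ref{fund}. Most of the work in \cite{lns} goes into factorising $P_k$ at $\gamma=0$. There the degree is found from Schur polynomials modulo an auxiliary prime, some of the roots come from an appendix on tridiagonal determinants, and the others from special solutions of a recurrence. In Section \ref{comp} all of this is replaced by a change of variable, which leads to a Vandermonde determinant. In Section \ref{main} we then write down a class whose product with $b(r,k)$ is, modulo $p$, a sum over $\FF_p$ with exactly one non-zero term. This takes the place of the analysis of coefficients in \cite[Section 5]{lns}.

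Section \ref{further} is not needed for Theorem \ref{thmmain}. It shows that the same formulae give a bound which is much better for large $k$ and which appears to be new.

\medskip\noindent
{\bf Theorem \ref{thmthird}.}
{\it Let $p$ be a prime with $p\ge\frac{k(l+1)}3$ and $p\ge k+l$. Then the conclusions of Theorem \ref{thmmain} hold for all $g\ge p$.}

\medskip
For reasons of dimension, $b(r,k)=0$ when $g<\frac{kl}3+1$. So, by the prime number theorem, the least genus in which $b(r,k)\ne0$ is asymptotic to $\frac{kl}3$ as $k\to\infty$, uniformly in $r$.

None of our proofs relies on a result of \cite{lnp} or \cite{lns}. Throughout, $K$ is the canonical bundle of $C$ and $\ZZ_{(p)}$ is the ring of rational numbers with denominator prime to $p$. Note that $k+l$ is odd, so that $kl$ and $(k-1)(l-1)$ are even.

\section{Preliminaries}\label{prelim}

Write $M=M(2,L)$, let $\pi:C\times M\to M$ be the projection and let $\varphi\in H^2(C,\ZZ)$ be the class of a point. By \cite{n}, there is a universal bundle $\cE$ on $C\times M$ with
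\begin{equation}\label{eqchern}
c_1(\cE)=\alpha+d\varphi,\qquad c_1(\cE)^2-4c_2(\cE)=\beta-2\alpha\varphi-4\psi,\qquad \psi^2=\gamma\varphi.
\end{equation}
Here $\psi\in H^1(C)\otimes H^3(M)$, and $\alpha,\beta,\gamma$ are integral classes on $M$ of degrees $2,4,6$. Of course $\varphi^2=\varphi\psi=0$.

For an effective divisor $D$ of large degree on $C$, restriction gives a map of vector bundles
$$
F_0:=\pi_*\cE(D)\longrightarrow F_1:=\pi_*\bigl(\cE(D)|_{D\times M}\bigr)
$$
whose kernel at $E\in M$ is $H^0(E)$. We have $F_1-F_0=-\pi_!\cE$ in K-theory, and $\rk F_1-\rk F_0=m$. The virtual class of $B(2,L,k)$ is the Porteous determinant
\begin{equation}\label{eqport}
b(r,k)=\det\bigl(c_{l+i-j}(F_1-F_0)\bigr)_{0\le i,j<k}.
\end{equation}
It is represented by a cycle supported on $B(2,L,k)$ \cite[Theorem 14.4]{f}.

From now on we also regard $\alpha,\beta,\gamma$ as indeterminates of weights $1,2,3$. If $f\in\QQ[\alpha,\beta,\gamma]$ is homogeneous of weight $3g-3$, let $\langle f\rangle_g$ be the integral over $M$ of the corresponding class. These numbers depend only on $g$ and $f$, and were found by Thaddeus \cite{th}:
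\begin{align}
\langle\alpha^\mu\beta^\nu\rangle_g&=(-1)^g\,2^{2g-2}\,\frac{\mu!}{q!}\,(2^q-2)B_q,\qquad q:=\mu-g+1,\label{eqth1}\\
\langle\gamma f\rangle_g&=2g\,\langle f\rangle_{g-1}\qquad(g\ge3,\ f\mbox{ of weight }3g-6).\label{eqth2}
\end{align}
Here $B_q$ is the Bernoulli number ($B_0=1$, $B_2=\frac16,\dots$), and the right hand side of \eqref{eqth1} is read as $0$ if $q<0$.

The next lemma is the congruence of \cite[Lemma 5.1]{lnp}, rewritten as a sum over $\FF_p$ by means of the identity
\begin{equation}\label{eqpower}
\sum_{x\in\FF_p}x^\mu=\begin{cases}-1&\mbox{if $\mu$ is a positive multiple of $p-1$,}\\ 0&\mbox{for all other $\mu\ge0$.}\end{cases}
\end{equation}

\begin{lem}\label{lemsum}
If $p$ is an odd prime and $f\in\ZZ_{(p)}[\alpha,\beta,\gamma]$ is homogeneous of weight $3p-3$, then
$$
\langle f\rangle_p\equiv\sum_{x\in\FF_p}f(x,1,0)\mod p.
$$
\end{lem}

\begin{proof}
We may take $f$ to be a monomial. If it contains $\gamma$, both sides are $0$ modulo $p$, by \eqref{eqth2} and the integrality of $\alpha,\beta,\gamma$. So let $f=\alpha^\mu\beta^\nu$. Then $q=\mu-p+1$ is even and at most $2p-2$. By \eqref{eqpower}, we must show that $\langle f\rangle_p\equiv-1$ for $q=0,\,p-1,\,2p-2$ and that $\langle f\rangle_p\equiv0$ otherwise.

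The case $q<0$ is clear, and for $q=0$ we have $\langle f\rangle_p=2^{2p-2}(p-1)!\equiv-1$. If $q>0$, then $p\nmid q$, so $N:=(q+1)\cdots(q+p-1)/p$ is an integer, and
$$
\langle f\rangle_p=2^{2p-2}(2-2^q)\,N\cdot pB_q.
$$
By the von Staudt-Clausen theorem, $pB_q$ lies in $\ZZ_{(p)}$ and is congruent to $-1$ if $p-1$ divides $q$, and to $0$ if not. It remains to see that $N\equiv1$ when $q=\varepsilon(p-1)$ with $\varepsilon=1$ or $2$. The multiple of $p$ among $q,q+1,\dots,q+p-1$ is then $\varepsilon p$, so Wilson's theorem gives $qN\equiv-\varepsilon\equiv q$, as required.
\end{proof}

\section{The fundamental class}\label{fund}

We express \eqref{eqport} in terms of $\alpha,\beta,\gamma$ by the usual Riemann-Roch calculation (compare \cite{z} and \cite[Section 3]{lns}). Put
$$
h(y):=\cosh\frac{\sqrt y}2=\sum_{j\ge0}\frac{y^j}{4^j(2j)!}.
$$
A bundle of rank $2$ has Chern character $2e^{c_1/2}h(c_1^2-4c_2)$. Since $\td C=1+(1-g)\varphi$, it follows from \eqref{eqchern} and Taylor's formula that
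$$
\ch\cE\cdot\td C=e^{\alpha/2}(2-m\varphi)\bigl(h(\beta)-(2\alpha\varphi+4\psi)h'(\beta)+8\gamma\varphi\,h''(\beta)\bigr).
$$
By Grothendieck-Riemann-Roch, $\ch(F_1-F_0)$ is minus the coefficient of $\varphi$, namely
\begin{equation}\label{eqch}
e^{\alpha/2}\bigl(m\,h(\beta)+4\alpha\,h'(\beta)-16\gamma\,h''(\beta)\bigr).
\end{equation}
Let $\chi_n\in\QQ[\alpha,\beta,\gamma]$ be the part of weight $n$ of the power series \eqref{eqch}. Define polynomials $c_n$ and $P_k$ by
\begin{equation}\label{eqdef}
\sum_{n\ge0}c_nt^n=\exp\sum_{n\ge1}(-1)^{n-1}(n-1)!\,\chi_nt^n,\qquad P_k:=\det(c_{l+i-j})_{0\le i,j<k}.
\end{equation}
Then $c_n$ represents $c_n(F_1-F_0)$. Thus $P_k$ is homogeneous of weight $kl$, does not depend on $g$, and represents $b(r,k)$ in every genus.

\begin{lem}\label{lemc}
{\rm(i)} $P_k\in\ZZ_{(p)}[\alpha,\beta,\gamma]$ for every prime $p\ge k+l$.

{\rm(ii)} With $a=\frac{x+m}2$ and $u=\frac{x-1}2$,
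$$
\sum_{n\ge0}c_n(x,1,0)\,t^n=\bigl(1+(u+1)t\bigr)^a(1+ut)^{m-a}.
$$
\end{lem}

\begin{proof}
(i) Only the $c_n$ with $n<k+l\le p$ occur in $P_k$. The coefficient $\frac1{4^j(2j)!}$ of $h$ enters \eqref{eqch} only in weights $\ge2j-1$, and $2j-1<p$ implies $2j<p$ because $p$ is odd. In weights below $p$, the exponentials in \eqref{eqch} and \eqref{eqdef} likewise involve only factorials of numbers less than $p$.

(ii) Substituting $(xt,t^2,0)$ for $(\alpha,\beta,\gamma)$ in \eqref{eqch}, we get
$$
\sum_{n\ge0}\chi_n(x,1,0)\,t^n=e^{xt/2}\Bigl(m\cosh\frac t2+x\sinh\frac t2\Bigr)=a\,e^{(u+1)t}+(m-a)\,e^{ut}.
$$
So the exponent in \eqref{eqdef} becomes $a\log(1+(u+1)t)+(m-a)\log(1+ut)$.
\end{proof}

\section{Evaluation of the determinant}\label{comp}

It is well known that a Porteous class does not change when both bundles are tensored with the same line bundle. This suggests translating the two ``Chern roots'' $u+1$ and $u$ of Lemma \ref{lemc}(ii) to $1$ and $0$. What is left is a classical determinant of binomial coefficients (see \cite[I.3, Example 4]{mac}). We carry out both steps directly, and so recover \cite[Proposition 4.5]{lns} together with its constant factor. Write $[y]_n:=y(y-1)\cdots(y-n+1)$.

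\begin{prop}\label{propP}
With $a=\frac{x+m}2$,
$$
P_k(x,1,0)=\prod_{j=0}^{k-1}\frac{j!}{(l+j)!}\,[a+j]_l.
$$
\end{prop}

\begin{proof}
Fix $x\in\CC$, let $z$ be a complex variable and put $w=z+u$. By Lemma \ref{lemc}(ii), for large $|z|$,
$$
R:=\sum_{n\ge0}c_n(x,1,0)\,z^{m-n}=w^m\Bigl(1+\frac1w\Bigr)^a.
$$
On the space of polynomials in $z$ of degree $<k$, consider the bilinear form
$$
(f_1,f_2):=\frac1{2\pi\sqrt{-1}}\oint f_1f_2R\,dz,
$$
the integral being taken over a large circle. Its value is the coefficient of $z^{-1}$ when $f_1f_2R$ is expanded at infinity in powers of $z$, and equally the coefficient of $w^{-1}$ when it is expanded in powers of $w$. Hence, for $0\le i,j<k$,
$$
(z^i,\,z^{k-1-j})=c_{l+i-j}(x,1,0),\qquad \bigl(w^i,\,w^{k-1-j}(1+w)^j\bigr)=\binom{a+j}{l+i}.
$$
Each of the changes of basis
$$
z^i\mapsto w^i,\qquad z^{k-1-j}\mapsto w^{k-1-j},\qquad w^{k-1-j}\mapsto w^{k-1-j}(1+w)^j
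$$
is triangular with $1$'s on the diagonal. The two matrices therefore have the same determinant, that is,
$$
P_k(x,1,0)=\det\left(\binom{a+j}{l+i}\right)=\det\left(\frac{[a+j]_l\,[a+j-l]_i}{(l+i)!}\right).
$$
Take the factor $[a+j]_l$ out of column $j$ and $\frac1{(l+i)!}$ out of row $i$. As $[y]_i$ is monic of degree $i$, what remains is the Vandermonde determinant of the $k$ numbers $a+j-l$, which equals $\prod_{j=0}^{k-1}j!$.
\end{proof}

\begin{cor}\label{corP}
Let $p\ge k+l$ be a prime and $\overline P\in\FF_p[x]$ the reduction of $P_k(x,1,0)$. Then $\overline P$ has degree $kl$ and splits over $\FF_p$, with roots $\pm1,\pm3,\dots,\pm(k+l-2)$. In particular $\overline P(0)\ne0$.
\end{cor}

\begin{proof}
The factorials in Proposition \ref{propP} are prime to $p$. So $\overline P$ is a non-zero multiple of the product of the $x+m+2j-2i$ for $0\le j<k$ and $0\le i<l$.
\end{proof}

\section{Main Theorem}\label{main}

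\begin{theorem}\label{thmmain}
Let $p$ be a prime with $p>\frac{(k-1)(l-1)}2$ and $p\ge k+l$. If $g\ge p$, then $b(r,k)\ne0$ and, for every $L$ of degree $2g-1-2r$,
$$
B(2,L,k)\ne\emptyset\quad\mbox{and}\quad B(2,K^2\otimes L^*,k+2r-1)\ne\emptyset.
$$
\end{theorem}

\begin{proof}
By hypothesis $s:=p-1-\frac{(k-1)(l-1)}2$ is a non-negative integer. Put
$$
Q:=\beta^s\prod_{\substack{k+l\le j\le p-2\\ j\ \mathrm{odd}}}(\alpha^2-j^2\beta).
$$
Then $QP_k$ has coefficients in $\ZZ_{(p)}$ and weight $2s+(p-k-l)+kl=3p-3$.

The non-zero elements of $\FF_p$ are $\pm1,\pm3,\dots,\pm(p-2)$. Those up to $\pm(k+l-2)$ are roots of $\overline P$, and the rest are roots of $Q(x,1,0)$. Neither polynomial vanishes at $0\in\FF_p$. So Lemma \ref{lemsum} gives
\begin{equation}\label{eqone}
\langle QP_k\rangle_p\equiv Q(0,1,0)\,\overline P(0)\not\equiv0\mod p.
\end{equation}
For any $g\ge p$, it follows from \eqref{eqth2} that
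\begin{equation}\label{eqlift}
\langle\gamma^{g-p}QP_k\rangle_g=2^{g-p}\,\frac{g!}{p!}\,\langle QP_k\rangle_p\ne0.
\end{equation}
Hence $b(r,k)\ne0$, and there exists $E\in B(2,L,k)$. The bundle $K\otimes E^*$ is stable with determinant $K^2\otimes L^*$, and $h^0(K\otimes E^*)=h^0(E)+m\ge k+2r-1$ by Serre duality and Riemann-Roch.
\end{proof}

\section{Further results}\label{further}

So far we have used only the position of the roots of $\overline P$. Proposition \ref{propP} also yields a first order difference equation for $\overline P$, and this leads to a better bound for large $k$.

\begin{theorem}\label{thmthird}
Let $p$ be a prime with $p\ge\frac{k(l+1)}3$ and $p\ge k+l$. Then the conclusions of Theorem \ref{thmmain} hold for all $g\ge p$.
\end{theorem}

\begin{proof}
If $kl\le2p$, Theorem \ref{thmmain} applies. So assume that $kl>2p$; as $p>l$, this forces $k\ge3$. The integer $\rho:=3p-3-kl$ is even, and $\rho\ge k-3\ge0$ by hypothesis. In view of \eqref{eqlift}, it is enough to find some $Q$ of weight $\rho$ with $\langle QP_k\rangle_p\ne0$. Suppose that there is none.

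Applying Lemma \ref{lemsum} to $\alpha^j\beta^{(\rho-j)/2}P_k$, we get
\begin{equation}\label{eqmom}
\sum_{x\in\FF_p}x^j\,\overline P(x)=0
\end{equation}
for even $j$ with $0\le j\le\rho$. Since $P_k$ has even weight, $\overline P$ is an even polynomial, so \eqref{eqmom} is also true for every odd $j$. Thus it holds for $0\le j\le\rho+1$.

Let $T$ be the remainder of $\overline P$ on division by $x^p-x$. It takes the same values as $\overline P$ on $\FF_p$; in particular $T\ne0$. For $j=p-1-\deg T$, the sum in \eqref{eqmom} is minus the leading coefficient of $T$, by \eqref{eqpower}. Hence $p-1-\deg T\ge\rho+2\ge k-1$, that is,
$$
\deg T\le p-k.
$$

Replacing $a$ by $a+1$ in Proposition \ref{propP} shows that $U(x)\overline P(x+2)=V(x)\overline P(x)$, where
$$
U(x):=\prod_{j=1}^k(x+m+2j-2l),\qquad V(x):=\prod_{j=1}^k(x+m+2j).
$$
So the polynomial $U(x)T(x+2)-V(x)T(x)$ vanishes at every point of $\FF_p$. The leading terms cancel, so its degree is less than $k+\deg T\le p$, and it must be the zero polynomial. Consequently the rational function $T/\overline P$ is invariant under $x\mapsto x+2$. It has no pole at $0$, and therefore no pole in $\FF_p$. Since $\overline P$ splits over $\FF_p$, it follows that $\overline P$ divides $T$. This is impossible, because $T\ne0$ and $\deg T<p<kl=\deg\overline P$.
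\end{proof}

\begin{ex}
Take $r=1$ and $k=20$, so that the expected dimension is non-negative exactly when $g\ge141$. Non-emptiness follows from \cite{te} for $g\ge210$, from \cite{lns} or Theorem \ref{thmmain} for $g\ge191$, and from Theorem \ref{thmthird} for $g\ge149$.
\end{ex}

\begin{ex}
Unlike \eqref{eqlns}, Theorem \ref{thmmain} allows $p=k+l$. It therefore applies to $(r,k)=(1,5)$ and $(2,4)$ with $p=11$, and to $(3,4)$ with $p=13$. In these cases it shows that $b(r,k)\ne0$ whenever the expected dimension is non-negative, which was checked by computer in \cite[Remark 5.5]{lns}. For $(r,k)=(1,5)$ we have $Q=1$, while $x=0$ corresponds to $a\equiv l\bmod 11$, so that $\overline P(0)=1$. By \eqref{eqone}, the degree of $b(1,5)$ in genus $11$ is congruent to $1$ modulo $11$. This agrees with the value $23$ computed in \cite[Example 6.5]{lns}.
\end{ex}

\end{document}
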